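\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Existence of polyharmonic maps into arbitrary targets\\ in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^{2m}$ ($m\ge2$) and $N$ be closed Riemannian manifolds. With no assumption on $\pi_{2m}(N)$, we show that every free homotopy class in $[M,N]$ contains a minimizing extrinsic $m$-polyharmonic map for a set of conformal factors on $M$ that is open and dense in $W^{m,2}$. The minimizer is smooth if the factor is. One explicit factor, which is continuous, arbitrarily small and smooth away from one point, serves all targets and all classes at once. The singular point is necessary: for a suitable target, every smooth metric on every closed $M^{2m}$ leaves infinitely many classes without a minimizer. We also find the regularity of the metric at which the one behaviour turns into the other.
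\end{abstract}

\section{Introduction}
Consider closed Riemannian manifolds $(M,g)$ and $N$, with $N$ isometrically embedded in $\R^K$. Write $W^{m,2}(M,N)$ for the set of maps in $W^{m,2}(M,\R^K)$ whose values lie in $N$ almost everywhere. The \emph{$m$-polyenergy} of such a map is
\begin{equation}
E_m(u)=\int_M\big|\Delta^{\frac m2}u\big|^2\,dM_g,\qquad
\Delta^{\frac m2}:=\begin{cases}\Delta^k,& m=2k,\\ \nabla\Delta^k,& m=2k+1,\end{cases}
\end{equation}
and its critical points are the \emph{extrinsic $m$-polyharmonic maps}. He, Jiang and Lin \cite[Theorem 1.1]{HJL} proved that if $\dim M=2m$ and $\pi_{2m}(N)=0$, then $E_m$ has a smooth minimizer in every free homotopy class.

Our aim is to treat all targets. In dimension $2m\ge4$ the functional $E_m$ is scaling invariant but not conformally invariant, and we take advantage of this. Denote by $E^w$ the $m$-polyenergy for the metric $e^{2w}g$. It is a polynomial expression in the derivatives of $w$; for instance $E^w(u)=\int_M|\Delta u+2\langle\nabla w,\nabla u\rangle|^2dM_g$ when $m=2$. It therefore makes sense for every function $w\in W^{m,2}(M)$; see \eqref{eq:D}. Call a class $\alpha\in[M,N]$ \emph{rigid} if it contains every continuous map that agrees with one of its members outside an embedded ball. If $\pi_{2m}(N)=0$, all classes are rigid.

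\begin{theorem}\label{thm:main}
Let $\dim M=2m\ge4$ and let $N$ be arbitrary. For each $\alpha\in[M,N]$ there is an open and dense set $\cU_\alpha\subset W^{m,2}(M)$ such that $E^w$ attains its infimum in $\alpha$ whenever $w\in\cU_\alpha$. The minimizers are H\"older continuous, and they are smooth extrinsic $m$-polyharmonic maps for $e^{2w}g$ on any open set where $w$ is smooth. If $\alpha$ is rigid, then $\cU_\alpha=W^{m,2}(M)$.
\end{theorem}

In particular $\alpha$ has a smooth minimizer for a $W^{m,2}$-open and dense set of smooth metrics in every conformal class. Taking $w=0$ in the last assertion recovers the theorem of \cite{HJL} for $m\geq2$. The metrics can even be chosen before the target is known.

\begin{theorem}\label{thm:universal}
Let $\dim M=2m\ge4$, $p\in M$ and $\epsilon>0$. There are functions $w_i\in C_0^\infty(B_\epsilon(p))$ with $\|w_i\|_{C^0}+\|w_i\|_{W^{m,2}}<\epsilon$, converging in both norms to a function $w_\infty$ that is smooth on $M\setminus\{p\}$, with the following property. For every closed $N$ and every $\alpha\in[M,N]$, the set $\cU_\alpha$ contains $w_\infty$ and all but finitely many $w_i$. Near $p$ one can take
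\[
w_\infty=|\log d|^{-\frac14}\sin\big(|\log d|^{\frac12}\big),\qquad d=\dist(p,\cdot).
\]
\end{theorem}

Thus on $(M,e^{2w_\infty}g)$ every homotopy class of maps into every closed manifold contains a minimizer. One would like to have this for all smooth metrics. It turns out to hold for none, and the obstruction disappears at a definite level of regularity.

\begin{theorem}\label{thm:sharp}
Let $\dim M=2m\ge4$, and consider the condition
\begin{equation}\label{eq:log}
\sup_{x\in M}\ \sum_{j=1}^m\|\nabla^jw\|_{L^{2m/j}(B_r(x))}\le\frac{\Gamma}{|\log r|}.
\end{equation}
\begin{enumerate}
\item Let $N=(\Sp^1\times\Sp^{2m})\#(\Sp^1\times\Sp^{2m})$, embedded in any way, and let $\Gamma>0$. There are infinitely many classes in $[M,N]$ that contain no minimizer of $E^w$ for any $w$ satisfying \eqref{eq:log} for all $r\le\frac12$.
\item If $\Gamma$ is replaced by any function $\Gamma(r)$ tending to infinity as $r\to0$, then some $w$ satisfying \eqref{eq:log} for all small $r$ lies in $\cU_\alpha$ for every $N$ and every $\alpha$.
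\end{enumerate}
\end{theorem}

Condition \eqref{eq:log} holds uniformly on bounded subsets of $W^{m,q}(M)$ for $q>2$, so the exponent $2$ in the density statement of Theorem \ref{thm:main} cannot be raised. The restriction $m\ge2$ is needed too, since there is no harmonic map of degree one from a $2$-torus to $\Sp^2$, whatever the metrics \cite{EW}.

Under the hypothesis $\pi_{2m}(N)=0$, existence goes back to Lemaire \cite{Le}, Sacks--Uhlenbeck \cite{SaU} and Schoen--Yau \cite{SY} for $m=1$, and to Wang \cite{Wa} for $m=2$. Without it, a minimizing sequence may split into several pieces. This was analysed by Duzaar--Kuwert \cite{DK} for first order energies, and by Gastel--Nerf \cite{GN} for conformally invariant energies of higher order. Such results give minimizers in a generating set of classes, but not in a prescribed class; see \cite{LRT} for a recent account of the existence theory. The idea of changing the metric conformally comes from Eells--Ferreira \cite{EF}, who showed that in dimension at least three any given class contains a harmonic map for some conformal metric.

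As in Brezis--Coron \cite{BC} and, for biharmonic maps into $\Sp^4$, Angelsberg \cite{An}, we exclude splitting by a strict inequality. The difficulty for a general target is that a bubble may be far from the weak limit in $N$. Joining the two, with the bubble at scale $e^{-t}$, costs an energy of order $1/t$, and this exceeds anything that can be gained from a smooth metric. Our main observation is that for $m\ge2$ \emph{every} bubble has less energy on a cone of small angle deficit $\kappa$ than on $\R^{2m}$, by an amount of order $\kappa$. It is then enough that near one point, at a sequence of scales $e^{-t}$, the metric resembles cones with $\kappa t\to\infty$.

We do not decide whether the classes in Theorem \ref{thm:sharp} contain non-minimizing polyharmonic maps, nor whether, for each simply connected $N$, some smooth metric serves all classes.

Section \ref{sec:prelim} contains linear estimates and facts on homotopy classes. Theorems \ref{thm:main} and \ref{thm:universal} are proved in Section \ref{sec:proof}. In Section \ref{sec:neck} we bound the necks of minimizers and deduce Theorem \ref{thm:sharp}.

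\medskip
\noindent\textbf{Convention:} From now on $M$ and $N$ are closed and connected, and $n=\dim M=2m\ge4$. We fix $\sigma>0$ and a smooth compactly supported map $\Pi:\R^K\to\R^K$ that is the nearest point projection onto $N$ within distance $2\sigma$ of $N$. Constants $C$ depend only on $(M,g)$ and $N$ unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}
We begin with the energy. For smooth $w$ the Laplacian of $e^{2w}g$ is $\Delta_w=e^{-2w}(\Delta+(n-2)\langle\nabla w,\nabla\cdot\rangle)$. Put $D_w=e^{2kw}\Delta_w^k$ if $m=2k$, and $D_w=e^{2kw}\nabla\Delta_w^k$ if $m=2k+1$. Then $E^w(v;\Omega)=\int_\Omega|D_wv|^2dM_g$. The exponentials in $D_w$ cancel, and
\begin{equation}\label{eq:D}
D_wv=\Delta^{\frac m2}v+\sum\nabla^{i_1}w*\dots*\nabla^{i_s}w*\nabla^lv,
\end{equation}
where $*$ denotes a contraction, $s,l,i_1,\dots,i_s\ge1$ and $i_1+\dots+i_s+l=m$. For $w\in W^{m,2}(M)$ we take \eqref{eq:D} as the definition. Set
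\[
\Phi(v;\Omega)=\sum_{j=1}^m\|\nabla^jv\|_{L^{n/j}(\Omega)},\qquad
\varpi(r)=r+\sup_{x\in M}\Phi(w;B_r(x)).
\]
By Sobolev's inequality $\Phi(v;M)\le C\|v\|_{W^{m,2}}$, and $\varpi(r)\to0$ as $r\to0$. H\"older's inequality gives
\begin{equation}\label{eq:cont}
\|D_wv-D_{w'}v\|_{L^2(\Omega)}\le C\big(1+\Phi(w;\Omega)+\Phi(w';\Omega)\big)^m\,\Phi(w-w';\Omega)\,\Phi(v;\Omega).
\end{equation}
Hence $D_w:W^{m,2}\to L^2$ is bounded, and $E^w$ is weakly lower semicontinuous.

Fix $r_0\le\frac12$ smaller than half the injectivity radius. For $r\le r_0$ we use normal coordinates $z$ to identify $B_r(x)$ with the Euclidean ball $B_r$. Ordinary derivatives are written $\partial$; using them in $\Phi$ changes it by a bounded factor. Let $F^\varphi$ be the $m$-polyenergy for the metric $e^{2\varphi}dz^2$ on $\R^n$, and let $F=F^0$. If $\Omega\subset B_r$ and $\Phi(w;\Omega),\Phi(\varphi;\Omega)\le1$, then
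\begin{equation}\label{eq:compare}
\big|E^w(v;\Omega)^{\frac12}-F^\varphi(v;\Omega)^{\frac12}\big|\le C\big(r+\Phi(w-\varphi;\Omega)\big)\Phi(v;\Omega).
\end{equation}
Indeed, replacing $g$ by $dz^2$ in \eqref{eq:D} changes the coefficients of the terms of total order $m$ by $O(r)$, while terms of lower total order gain a factor $r$ in H\"older's inequality.

We also need a scaling invariant quantity that is both quadratic and additive. For $\Omega\subset\R^n$ let
\[
H(v;\Omega)=\sum_{j=1}^m\int_\Omega|z|^{2j-n}|\partial^jv|^2dz,\qquad A(r)=B_{8r}\setminus B_r .
\]

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item $H(v;A(r))$ and $\Phi(v;A(r))^2$ are comparable, and $\Phi(v;B_r)^2\le CH(v;B_r)$.
\item If $\Phi(v;\R^n)<\infty$, then $H(v;\R^n)$, $\Phi(v;\R^n)^2$ and $F(v)$ are comparable. Moreover $H(u;B_{r_0})\le C\|u\|^2_{W^{m,2}(M)}$ for every centre $x\in M$.
\item There is $\eta_0\in(0,1)$ such that the following holds if $r_w\le r_0$ and $\varpi(r_w)\le\eta_0$. We have $F(v)\le4E^w(v;B_{r_w})$ for all $v$ that are constant outside a compact subset of $B_{r_w}$, and
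\begin{equation}\label{eq:garding}
\|u\|_{W^{m,2}}^2\le C(r_w)\big(E^w(u)+1\big)\qquad\text{for all }u\in W^{m,2}(M,N).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), scale to $r=1$ and apply the inequalities of H\"older and Sobolev to $\partial v$.

If $v$ has compact support, then $F(v)=\int|\partial^mv|^2$. So (2) follows from Sobolev's inequality and from Hardy's inequality $\int|z|^{2j-n}|f|^2\le j^{-2}\int|z|^{2j+2-n}|\partial f|^2$, $j\geq1$. A general $v$ is approximated in the seminorm $\Phi$ by subtracting its mean over $A(R)$ and cutting off in $A(R)$, with $R\to\infty$. The bound for $u$ follows by cutting off in $B_{2r_0}$.

The first claim of (3) follows from (2) and \eqref{eq:compare}. Apply it to $\chi u$, where $\chi$ runs through a partition of unity subordinate to balls of radius $r_w$. By \eqref{eq:D},
\[
\|D_w(\chi u)-\chi D_wu\|_{L^2}\le C(r_w)\sum_{l=0}^{m-1}\|\nabla^lu\|_{L^{n/(l+1)}}.
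\]
The embeddings $W^{m,2}\subset W^{l,n/(l+1)}$ are compact. So for each $\delta>0$ the last sum is at most $\delta\|u\|_{W^{m,2}}+C_\delta\|u\|_{L^1}$, and \eqref{eq:garding} follows by absorption.
\end{proof}

In the sequel $r_w$ is always a radius as in (3). It can be chosen to be the same on a $W^{m,2}$-neighbourhood of any given $w$. Note that $E^w(v;\Omega)\le C\Phi(v;\Omega)^2$ for $\Omega\subset B_{r_w}$.

\medskip
We define homotopy classes as Brezis and Nirenberg do \cite{BN}. Let $u_B$ be the mean of $u$ over $B$, and let $\osc(u;B)$ be the mean of $|u-u_B|$ over $B$. For $u\in W^{1,n}(M,N)$ and a ball $B$ of radius at most $r_0$,
\begin{equation}\label{eq:poincare}
\dist(u_B,N)\le\osc(u;B)\le C\|\nabla u\|_{L^n(B)}.
\end{equation}
For small $\rho$ the maps $x\mapsto\Pi(u_{B_\rho(x)})$ are therefore continuous, $N$-valued and mutually homotopic. Their class is denoted by $[u]$; it is the usual class if $u$ is continuous. In the same way a map $v\in W^{1,n}_{loc}(\R^n,N)$ that is constant outside a compact set has a class $[v]\in[\Sp^n,N]$.

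\begin{lemma}\label{lem:class}
Let $u_k\to u$ in $L^1_{loc}$, where all maps lie in $W^{1,n}(M,N)$, or all lie in $W^{1,n}_{loc}(\R^n,N)$ and are constant outside a fixed ball. Suppose that $\osc(u_k;B)\le\sigma$ for all $k$ and all balls $B$ of radius at most some $\rho>0$. Then $[u_k]=[u]$ for large $k$. In particular, the class is locally constant for the $W^{1,n}$ topology.
\end{lemma}
\begin{proof}
The limit satisfies the same oscillation bound. Hence $[u_k]$ and $[u]$ are represented by the projected means at scale $\rho$, and these converge uniformly. For a sequence converging in $W^{1,n}$, the hypothesis follows from \eqref{eq:poincare}.
\end{proof}

Smooth maps are dense in $W^{m,2}(M,N)$ because $n=2m$ (see \cite{BPV}), so these are the classes used in \cite{HJL}. For $\alpha\in[M,N]$ and $\beta\in[\Sp^n,N]$ we put
\begin{align*}
\cE^w(\alpha)&=\inf\{E^w(u):u\in W^{m,2}(M,N),\ [u]=\alpha\},\\
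\cF(\beta)&=\inf\{F(v):v\in W^{m,2}_{loc}(\R^n,N)\text{ constant outside a compact set},\ [v]=\beta\}.
\end{align*}

Finally we describe how to glue. Let $u\in W^{m,2}(M,N)$ equal $y_1$ on $B_r=B_r(q)$, and let $v\in W^{m,2}_{loc}(\R^n,N)$ equal $y_2$ outside $B_R$. Let $\gamma:[0,1]\to N$ be a smooth path from $y_1$ to $y_2$ that is constant near its ends. For $\lambda>0$ with $T:=\log\frac{r}{\lambda R}>0$, define
\[
u\#_\gamma v=\begin{cases}
u&\text{on }M\setminus B_r,\\
\gamma\big(T^{-1}\log(r/|z|)\big)&\text{for }\lambda R\le|z|\le r,\\
v(z/\lambda)&\text{for }|z|\le\lambda R.
\end{cases}
\]
If $T\ge1$, the $j$-th derivatives of the middle piece are at most $C_\gamma T^{-1}|z|^{-j}$, where $C_\gamma$ depends only on a bound for $\|\gamma\|_{C^m}$. If also $r\le r_w$, Lemma \ref{lem:linear}(2) gives
\begin{equation}\label{eq:glue}
E^w(u\#_\gamma v)\le E^w(u)+E^w\big(v(\cdot/\lambda);B_{\lambda R}\big)+\frac{C_\gamma}{T}.
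\end{equation}
We write $\alpha'\#\beta\subset[M,N]$ for the set of all classes $[u\#_\gamma v]$ with $[u]=\alpha'$ and $[v]=\beta$.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item The class $[u\#_\gamma v]$ does not depend on $r,R,\lambda$, or on $\gamma$ within its homotopy class with fixed ends. It is preserved when $u$ and $v$ are deformed continuously in $W^{1,n}$, staying constant on fixed neighbourhoods of $q$ and $\infty$, provided $\gamma$ is prolonged by the tracks of $y_1$ and $y_2$.
\item Let $\alpha\in\alpha'\#\beta$ and $q\in M$. Given any $u\in\alpha'$ constant near $q$ and any $v\in\beta$ constant near $\infty$, there are normal coordinates at $q$ and a path $\gamma$ with $[u\#_\gamma v]=\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
After mollifying at a small scale and projecting, we may assume that all maps and deformations are continuous. In (1) the glued maps then form a homotopy. For (2), start from data that represent $\alpha$. Join their centre to $q$ by a path $q_s$, carrying the coordinate frame along, and join their two maps to $u$ and $v$ by homotopies $u_s$ and $v_s$. By composing with maps that collapse small neighbourhoods of $q_s$ and $\infty$, we make $u_s$ constant near $q_s$ and $v_s$ constant near $\infty$. Prolonging the path by the tracks of these two constants, we again obtain a homotopy of glued maps.
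\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:universal}}\label{sec:proof}
The first three subsections apply to every $w\in W^{m,2}(M)$. The special conformal factors enter in Subsection \ref{subsec:existence}.

\subsection{Cutting along an annulus}
Our only tool for building competitors is the next lemma. It uses mollification with a variable radius, which is due to Schoen and Uhlenbeck \cite{SU} and is also the basis of the construction in \cite{HJL}.

\begin{lemma}\label{lem:cut}
The following holds if $\epsilon_0>0$ is small enough. Let $u$ be an $N$-valued $W^{m,2}_{loc}$ map on $\R^n$, or on $M$ with $8r\le r_w$, and suppose that $H(u;A(r))\le\epsilon_0$. Then $y_r=\Pi(u_{A(r)})$ lies in $N$. There are $N$-valued $W^{m,2}_{loc}$ maps $u_r^+$, on the domain of $u$, and $u_r^-$, on $\R^n$, such that
\begin{gather*}
u_r^+=y_r\ \text{on }B_{5r},\quad u_r^+=u\ \text{outside }B_{7r},\qquad
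u_r^-=u\ \text{on }B_{2r},\quad u_r^-=y_r\ \text{outside }B_{4r},\\
H(u_r^\pm;A(r))\le CH(u;A(r)).
\end{gather*}
They depend continuously on $(u,r)$ in $W^{1,n}_{loc}$, and for fixed $r$ continuously on $u$ in $L^1_{loc}$. If $u$ is defined on $M$, then $[u]\in[u_r^+]\#[u_r^-]$.
\end{lemma}
\begin{proof}
By dilation let $r=1$, and write $A=A(1)$. We only use $H(u;A)\le2\epsilon_0$. Choose a smooth radial function $0\le\rho\le\frac14$ with $|\partial\rho|\le\frac12$, supported in $\{2\le|z|\le7\}$ and equal to $\frac14$ on $\{3\le|z|\le6\}$. Set
\[
Su(z)=\frac1{|B_1|}\int_{B_1}u\big(z+\rho(z)\xi\big)\,d\xi .
\]
The maps $z\mapsto z+\rho(z)\xi$ are diffeomorphisms of $A$ with uniformly controlled derivatives and inverses. So $S$ is bounded on $L^1$, $W^{1,n}$ and $W^{m,2}$, and $\Phi(Su;A)\le C\Phi(u;A)$. By Poincar\'e's inequality, $\dist(Su,N)\le C\Phi(u;A)$ almost everywhere, $\dist(u_A,N)\le C\Phi(u;A)$, and
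\[
|Su-y_1|\le C\Phi(u;A)\quad\text{on }\{3\le|z|\le6\}.
\]
Take radial cut-off functions $0\le\chi^\pm\le1$, with $\chi^-=1$ on $B_3$ and $\chi^-=0$ outside $B_4$, and with $\chi^+=0$ on $B_5$ and $\chi^+=1$ outside $B_6$. Define
\[
u_1^\pm=\Pi\big(y_1+\chi^\pm(Su-y_1)\big).
\]
These maps are $N$-valued if $\epsilon_0$ is small. The chain rule and H\"older's inequality give $\Phi(u_1^\pm;A)\le C\Phi(u;A)$, which is the required bound by Lemma \ref{lem:linear}(1). The continuity statements can be read off from the formula.

If $u$ is continuous, replacing $\rho$ by $s\rho$, $0\le s\le1$, deforms $u$ to $\Pi(Su)$. Linear interpolation followed by $\Pi$ deforms this to $\Pi(y_1+(\chi^++\chi^-)(Su-y_1))$. The last map is $u_1^+\#_\gamma u_1^-$ with $\gamma$ constant. For general $u$, approximate by smooth maps and use Lemma \ref{lem:class}.
\end{proof}

By a \emph{bubble} we mean a map $\omega\in W^{m,2}_{loc}(\R^n,N)$ with $\Phi(\omega;\R^n)<\infty$. Since $H(\omega;A(R))\to0$ as $R\to\infty$, the map $\omega_R^-$ is defined for large $R$. By continuity its class does not depend on $R$, and we call it $[\omega]$. We have
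\begin{equation}\label{eq:cap}
\cF([\omega])\le F(\omega_R^-)\le F(\omega;B_R)+CH(\omega;A(R)),
\end{equation}
and so $\cF([\omega])\le F(\omega)$. If equality holds, we say that $\omega$ is \emph{minimizing}.

The next lemma says that long necks cost nothing. For Sobolev energies of order at most one, compare \cite[Theorem 1.2]{VS}.

\begin{lemma}\label{lem:subadd}
If $\alpha\in\alpha'\#\beta$, then $\cE^w(\alpha)\le\cE^w(\alpha')+\cF(\beta)$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be admissible for $\cE^w(\alpha')$ and $\cF(\beta)$, and cut $u$ around any point. As $r\to0$ we have $u_r^+\to u$ in $W^{1,n}$ and $E^w(u_r^+)\le E^w(u)+o(1)$. So we may assume that $u$ is constant near that point. Choose $\gamma$ by Lemma \ref{lem:glue} and let $\lambda\to0$ in \eqref{eq:glue}. The middle term tends to $F(v)$ by \eqref{eq:compare}.
\end{proof}

\subsection{Decay and regularity of minimizers}
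A map $u\in W^{m,2}(M,N)$ is called a \emph{minimizer} if $E^w(u)=\cE^w([u])$. Given such a map and a centre $x\in M$, we write
\begin{equation}\label{eq:hl}
r_l=8^{-l}r_w,\qquad h_l=H(u;A(r_l))\qquad(l\ge1).
\end{equation}

\begin{lemma}\label{lem:neck}
Let $u$ be a minimizer and $1\le i<j$. If $h_l\le\epsilon_0/2$ for $i\le l\le j$, then
\[
\sum_{i<l<j}h_l\le C(h_i+h_j)+C\varpi(r_j)\|u\|_{W^{m,2}}^2.
\]
\end{lemma}
\begin{proof}
Let $\Omega=B_{r_i}\setminus B_{8r_j}$, so that the sum on the left is $H(u;\Omega)$. The map $u_r^-$ is defined for all $r\in[r_j,r_i]$, and hence $[u^-_{r_i}]=[u^-_{r_j}]$. By Lemmas \ref{lem:cut} and \ref{lem:subadd},
\[
E^w(u)\le E^w(u^+_{r_i})+F(u^-_{r_j})\le E^w(u;M\setminus B_{8r_i})+F(u;B_{r_j})+C(h_i+h_j).
\]
Using \eqref{eq:compare} on $B_{r_j}$, we deduce
\[
E^w(u;\Omega)\le C(h_i+h_j)+C\varpi(r_j)\|u\|^2_{W^{m,2}}.
\]
Let $v$ equal $u^+_{r_j}$ on $B_{8r_j}$, $u$ on $\Omega$, and $u^-_{r_i}$ outside $B_{r_i}$. Lemma \ref{lem:linear} gives
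\[
H(u;\Omega)\le H(v;\R^n)\le CE^w(v;B_{r_w})\le CE^w(u;\Omega)+C(h_i+h_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:regularity}
There is $\delta>0$ with the following properties.
\begin{enumerate}
\item A minimizing bubble $\omega$ satisfies $H(\omega;\R^n\setminus B_R)\le C(\omega)R^{-\delta}$ for $R\ge1$.
\item A minimizer $u$ satisfies $H(u;B_r)\le C(u,w)r^\delta$ for all centres and all $r\le r_w$. It is H\"older continuous, and it is smooth on every open set where $w$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step One}: decay. We use Widman's hole-filling argument \cite{Wi}. For large $R$, \eqref{eq:cap} and minimality give $F(\omega;\R^n\setminus B_R)\le CH(\omega;A(R))$. Applying Lemma \ref{lem:linear}(2) to $\omega_R^+$, we get
\[
H(\omega;\R^n\setminus B_{8R})\le CF(\omega_R^+)\le CH(\omega;A(R)).
\]
Thus $H(\omega;\R^n\setminus B_{8R})\le\frac{C}{C+1}H(\omega;\R^n\setminus B_R)$, and (1) follows by iteration.

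For $u$, absolute continuity gives $h_l\le\epsilon_0/2$ for all large $l$, uniformly in the centre. Letting $j\to\infty$ in Lemma \ref{lem:neck} yields $\sum_{l>i}h_l\le Ch_i$ for large $i$, and the decay follows in the same way. By Lemma \ref{lem:linear}(1), $\Phi(u;B_r(x))^2\le C(u,w)r^\delta$ for all $x$. Morrey's growth theorem shows that $u$ is H\"older continuous.

\medskip
\noindent\textbf{Step Two}: smoothness. On Euclidean domains this is contained in the work of Gastel and Scheven \cite{GS}. We include the short bootstrap for a general metric. Work in a chart where $w$ is smooth, and put $D=D_w$, $P=d\Pi(u)$ and $Q=I-P$. For a test function $\zeta$, the variations $\Pi(u+t\zeta)$ preserve the class, so $\int\langle Du,D(P\zeta)\rangle=0$. Therefore
\[
\int\langle Du,D\zeta\rangle=\int\langle QDu,D\zeta\rangle+\int\langle Du,D(Q\zeta)-QD\zeta\rangle .
\]
Differentiating $u=\Pi(u)$ shows that $QDu$ is a sum of products of at least two derivatives of $u$, of total order at most $m$. Hence
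\[
D^*Du=\sum_{|\nu|\le m}\partial^\nu G_\nu,
\]
where $D^*D$ is elliptic of order $2m$ with smooth coefficients. Each $G_\nu$ is a sum of terms $c(z,u)\,\partial^{a_1}u\cdots\partial^{a_s}u$ with $c$ smooth, $s\ge2$, $1\le a_i\le m$ and $\sum a_i\le n-|\nu|$. If $|\nu|=m$, then all $a_i\le m-1$. All function spaces below are local.

Adams' theorem \cite{Ad} states the following. If $b\ge1$, $\int_{B}|f|^b\le Cr^{\delta'}$ for all balls $B$ of radius $r$, and $0<ab<n-\delta'$, then the Riesz potential $I_af$ lies in $L^q$ whenever $\frac1q>\frac1b-\frac a{n-\delta'}$. By Step One it applies, with a small $\delta'>0$, to $f=\partial^mu$ and $b=2$. This shows that $\partial^au$ is integrable to a power above $n/a$ for $1\le a<m$. It also applies to $f=G_\nu$ for $|\nu|<m$, with $b=\frac n{n-|\nu|}$ and $a=m-|\nu|$; here $\frac1b-\frac an=\frac12$. Thus every $\partial^\nu G_\nu$ lies in $W^{-m,q}$ for some $q>2$, and $u\in W^{m,q}$ by elliptic regularity.

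Suppose now that $u\in W^{m,q}$ with $\frac1q=\frac12-\tau$. Then $\partial^au\in L^b$ for $\frac1b>\max\{\frac an-\tau,0\}$. Each product has at least two factors, so $G_\nu\in L^b$ for $\frac1b>\max\{1-\frac{|\nu|}n-\tau',0\}$, where $\tau'=\tau+\min\{\tau,\frac1n\}$. It follows that $u\in W^{m,q'}$ for $\frac1{q'}>\max\{\frac12-\tau',0\}$. After finitely many steps $u\in W^{m,q}$ for all $q<\infty$. Finally, if $u\in W^{m+l,q}$ for all $q<\infty$, then each $\partial^\nu G_\nu$ lies in $W^{l+1-m,q}$, and so $u\in W^{m+l+1,q}$. By induction $u$ is smooth.
\end{proof}

\subsection{Blowup analysis for a minimizing sequence}
Fix a small $\epsilon_1\in(0,\sigma)$. Let $\lambda(u)>0$ be the largest number $\lambda\le r_0$ such that $\osc(u;B)\le\epsilon_1$ for all geodesic balls of radius at most $\lambda$. We say that a sequence $u_k$ \emph{concentrates} if $\inf_k\lambda(u_k)=0$. The following decomposition is of the type obtained in \cite{DK,GN}.

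\begin{lemma}\label{lem:decomp}
Let $u_k$ be a minimizing sequence for $E^w$ in $\alpha$. There are a map $u\in W^{m,2}(M,N)$, non-constant bubbles $\omega_1,\dots,\omega_l$ and classes $\alpha=\alpha_0,\alpha_1,\dots,\alpha_l=[u]$ such that
\[
\alpha_{i-1}\in\alpha_i\#[\omega_i]\quad(1\le i\le l),\qquad E^w(u)+\sum_{i=1}^lF(\omega_i)\le\cE^w(\alpha).
\]
We can take $l\ge1$ if the sequence concentrates, and $l=0$ if it does not.
\end{lemma}
\begin{proof}
In the first two steps $u_k$ is any sequence of bounded energy. It is bounded in $W^{m,2}$ by \eqref{eq:garding}, and we pass to subsequences freely.

\medskip
\noindent\textbf{Step One}: no concentration. In this case let $u$ be a weak limit. Then $E^w(u)\le\liminf E^w(u_k)$, and $[u_k]=[u]$ for large $k$ by Lemma \ref{lem:class}.

\medskip
\noindent\textbf{Step Two}: removing one bubble. Suppose that $\lambda_k=\lambda(u_k)\to0$. By continuity and compactness there are points $x_k$ with $\osc(u_k;B_{\lambda_k}(x_k))=\epsilon_1$. In normal coordinates at $x_k$ put $v_k(z)=u_k(\lambda_kz)$. By scaling invariance, $v_k$ converges to a bubble $\omega$, weakly in $W^{m,2}_{loc}$ and strongly in $L^1_{loc}$. Since $\osc(\omega;B_1)=\epsilon_1$, we have $F(\omega)\ge\epsilon_1^2/C$.

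We may assume that $\eta_j=\lim_kH(v_k;A(8^j))$ exists for each $j\ge1$. Lemma \ref{lem:linear}(2) gives $\sum\eta_j<\infty$. Fix a large $j$, with $\eta_j<\epsilon_0$, and put $R=8^j$. Then $(v_k)^-_R\to\omega_R^-$ in $L^1_{loc}$.

We check the hypothesis of Lemma \ref{lem:class} for these maps and large $k$. A Euclidean ball $B$ of radius at most $\frac12$ either lies in $B_{2R}$ or misses $B_R$. In the first case $\lambda_kB$ lies in a geodesic ball of comparable volume and radius at most $\lambda_k$, so $\osc((v_k)_R^-;B)\le C\epsilon_1$. In the second case $\osc((v_k)_R^-;B)\le C\sqrt{\epsilon_0}$ by \eqref{eq:poincare} and Lemma \ref{lem:cut}. We take $\epsilon_0$ and $\epsilon_1$ so small that both bounds are below $\sigma$. Then $[(v_k)_R^-]=[\omega]$ for large $k$.

Let $u_k'=(u_k)^+_{\lambda_kR}$. By Lemma \ref{lem:cut}, $[u_k]\in[u_k']\#[\omega]$. By \eqref{eq:compare} and lower semicontinuity, as $k\to\infty$,
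\[
E^w(u_k')\le E^w(u_k)-E^w(u_k;B_{\lambda_kR})+C\eta_j+o(1)\le E^w(u_k)-F(\omega;B_R)+C\eta_j+o(1).
\]
Letting $j\to\infty$ along a diagonal subsequence, we obtain
\[
[u_k]\in[u_k']\#[\omega],\qquad E^w(u_k')\le E^w(u_k)-F(\omega)+o(1).
\]

\medskip
\noindent\textbf{Step Three}: iteration. Start with the minimizing sequence $u_k^0=u_k$, and apply Step Two as long as the current sequence concentrates. Each application lowers the energy by at least $\epsilon_1^2/C$. So we obtain finitely many sequences $u_k^1,\dots,u_k^l$ and bubbles $\omega_1,\dots,\omega_l$, and Step One applies to $u_k^l$. Now fix one large index $k$ in the last subsequence and put $\alpha_i=[u_k^i]$.
\end{proof}

\subsection{Existence of minimizers}\label{subsec:existence}
Let $\psi(z)=\log(1/|z|)$. For $a<1$ the metric $e^{2a\psi}dz^2$ is the cone over the round sphere of radius $1-a$. If $\omega$ is a bubble, then \eqref{eq:D} and $H(\omega;\R^n)<\infty$ show that $F^{a\psi}(\omega)$ is finite and is a polynomial in $a$. The next lemma is the place where $m\ge2$ is essential.

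\begin{lemma}\label{lem:cone}
Every non-constant bubble $\omega$ satisfies $\frac{d}{da}\big|_{a=0}F^{a\psi}(\omega)<0$.
\end{lemma}
\begin{proof}
Write $z=e^s\theta$ with $\theta\in\Sp^{n-1}$, and put $b=1-a$. The cone metric is $e^{2bs}(ds^2+d\theta^2)$, and its Laplacian is $e^{-2bs}(\partial_s^2+2(m-1)b\,\partial_s+\Delta_\theta)$. Let $k=\lfloor m/2\rfloor\ge1$. The $k$-th power of the Laplacian is $e^{-2kbs}L_{k-1}\cdots L_0$, where
\[
L_j=(\partial_s+c_jb)^2-(m-1)^2b^2+\Delta_\theta,\qquad c_j=m-1-2j\in[1,m-1].
\]
The volume element is $e^{nbs}ds\,d\theta$. Thus, with $V=L_{k-1}\cdots L_0\,\omega$,
\[
F^{a\psi}(\omega)=\begin{cases}
\int|V|^2\,ds\,d\theta,& m=2k,\\[2pt]
\int\big(|\partial_sV-(m-1)bV|^2+|\nabla_\theta V|^2\big)ds\,d\theta,& m=2k+1.
\end{cases}
\]
Since $H(\omega;\R^n)<\infty$, the derivatives of $\omega$ of orders $1,\dots,m$ are square integrable on the cylinder. Expand $\omega=\sum\omega^\ell(s)Y_\ell(\theta)$ in orthonormal spherical harmonics, with $-\Delta_\theta Y_\ell=\mu_\ell Y_\ell$. As $(\omega^\ell)'\in L^2$, the Fourier transform of $\omega^\ell$ is a function $\widehat\omega^\ell(\xi)$ on $\{\xi\ne0\}$. The symbol of $L_j$ has squared modulus
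\[
q_j=\Big(\xi^2+\mu_\ell+\big((m-1)^2-c_j^2\big)b^2\Big)^2+4c_j^2b^2\xi^2 .
\]
By Plancherel's theorem,
\[
F^{a\psi}(\omega)=\sum_\ell\int_{\xi\ne0}\big(\xi^2+\mu_\ell+(m-1)^2b^2\big)^{m-2k}\,q_0\cdots q_{k-1}\,|\widehat\omega^\ell(\xi)|^2d\xi .
\]
The multiplier is a polynomial in $b^2$ with non-negative coefficients, and its coefficient of $b^2$ is positive for $\xi\ne0$. So the derivative in $b$ at $b=1$ is positive unless every $\omega^\ell$ is constant. In that case $\omega$ does not depend on $s$, and $H(\omega;\R^n)<\infty$ forces $\omega$ to be constant.
\end{proof}

\begin{definition}\label{def:trap}
A function $w\in W^{m,2}(M)$ has a \emph{trap} at $p$ if, near $p$, it is the sum of a smooth function and $f(\log(1/d))$. Here $d=\dist(p,\cdot)$, and $f$ is a smooth function for which there are $t_j\to\infty$, $\kappa_j>0$ and $C_f$ such that
\begin{enumerate}
\item $\kappa_j\to0$ and $\kappa_jt_j\to\infty$;
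\item $|f^{(i)}(t)|\le C_f\kappa_j$ for $t\ge t_j/2$ and $1\le i\le m$;
\item $\kappa_j^{-1}f'(t_j+\cdot)\to1$ in $C^m_{loc}(\R)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:strict}
Suppose that $w$ has a trap at $p$. Let $u$ be a minimizer, let $\omega$ be a non-constant minimizing bubble, and let $\alpha\in[u]\#[\omega]$. Then
\[
\cE^w(\alpha)<E^w(u)+F(\omega).
\]
\end{lemma}
\begin{proof}
All balls in $M$ are centred at $p$. In this proof constants may depend on $u,\omega,w,\alpha$, but not on $j$.

\medskip
\noindent\textbf{Step One}: connecting paths of bounded length. Fix $r_*$ and $R_*$ such that $[u_r^+]=[u]$ for $r\le r_*$ and $[\omega_R^-]=[\omega]$ for $R\ge R_*$. Lemma \ref{lem:glue}(2) provides normal coordinates at $p$ and a path $\gamma_*$ with $[u^+_{r_*}\#_{\gamma_*}\omega^-_{R_*}]=\alpha$. The maps $u_r^+$ do not depend on the choice of normal coordinates.

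The point $y_r$ of Lemma \ref{lem:cut} satisfies $|r\,dy_r/dr|\le CH(u;A(r))^{1/2}$, and the same holds for $\omega$. By Lemma \ref{lem:regularity}, the tracks of these two points for $r\le r_*$ and $R\ge R_*$ have finite length. Prolong $\gamma_*$ by the tracks. Then replace the resulting path by a shortest geodesic in its homotopy class, composed with a fixed reparametrization that is constant near the ends. By Lemma \ref{lem:glue}(1) we obtain, for all $r\le r_*$ and $R\ge R_*$, a path $\gamma$ with
\[
[u_r^+\#_\gamma\omega_R^-]=\alpha,\qquad\|\gamma\|_{C^m}\le C.
\]

\medskip
\noindent\textbf{Step Two}: the cost of gluing. For large $j$ put
\[
t=t_j,\quad\kappa=\kappa_j,\quad\lambda=e^{-t},\quad r=e^{-t/4},\quad R=e^{t/4}.
\]
As $\omega_R^-$ is constant outside $B_{4R}$, we can use \eqref{eq:glue} with $T=t/2-\log4$. By Lemmas \ref{lem:cut} and \ref{lem:regularity}, the two cuts cost at most $Ce^{-\delta t/4}$. Let $\varphi=f\circ\psi$. Since $w-\varphi$ is smooth near $p$, \eqref{eq:compare} lets us replace $E^w$ by $F^\varphi$ on $B_{\lambda R}$, with an error of at most $C\lambda R$. After rescaling we arrive at
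\begin{equation}\label{eq:cost}
\cE^w(\alpha)\le E^w(u)+F^{\kappa\psi_j}(\omega;B_R)+\frac Ct,\qquad\psi_j:=\kappa^{-1}f(t+\psi).
\end{equation}

\medskip
\noindent\textbf{Step Three}: the gain from the cone. On $B_R$ we have $t+\psi\ge t/2$. Hence, for $1\le i\le m$, conditions (2) and (3) of Definition \ref{def:trap} give
\[
|\partial^i\psi_j|\le C|z|^{-i}\ \text{ on }B_R,\qquad\partial^i\psi_j\to\partial^i\psi\ \text{ pointwise on }\R^n\setminus\{0\}.
\]
Let $D'_\phi\omega$ be the part of the Euclidean expression \eqref{eq:D} for $D_\phi\omega$ that is linear in $\phi$. Put $G=\sum_{l=1}^m|z|^{l-m}|\partial^l\omega|\in L^2(\R^n)$. On $B_R$,
\[
|D'_{\psi_j}\omega|\le CG,\qquad\big|D_{\kappa\psi_j}\omega-\Delta^{\frac m2}\omega-\kappa D'_{\psi_j}\omega\big|\le C\kappa^2G .
\]
By dominated convergence and Lemma \ref{lem:cone},
\[
2\int_{B_R}\langle\Delta^{\frac m2}\omega,D'_{\psi_j}\omega\rangle\ \longrightarrow\ 2\int_{\R^n}\langle\Delta^{\frac m2}\omega,D'_\psi\omega\rangle=\frac d{da}\Big|_{a=0}F^{a\psi}(\omega)=:-c<0 .
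\]
So \eqref{eq:cost} becomes
\[
\cE^w(\alpha)\le E^w(u)+F(\omega)-c\kappa_j+o(\kappa_j)+\frac C{t_j}.
\]
Since $\kappa_jt_j\to\infty$, a large $j$ gives the lemma.
\end{proof}

\begin{remark}
The order of the choices matters. The class $\alpha$ fixes the length of the connecting path, which may be very large, and the scale $e^{-t_j}$ is chosen afterwards. This is why one trap serves all targets and all classes, and why it must contain infinitely many scales.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:universal}]
Let $\cU_\alpha$ be the set of $w\in W^{m,2}(M)$ for which no minimizing sequence for $E^w$ in $\alpha$ concentrates. For $w\in\cU_\alpha$, Lemma \ref{lem:decomp} with $l=0$ gives a minimizer in $\alpha$, and Lemma \ref{lem:regularity} gives the regularity.

\medskip
\noindent\textbf{Step One}: $\cU_\alpha$ is open. Let $w_k\to w$ with $w_k\notin\cU_\alpha$. Choose $u_k\in\alpha$ with $\lambda(u_k)<1/k$ and $E^{w_k}(u_k)\le\cE^{w_k}(\alpha)+1/k$. Testing with a fixed map shows that $\limsup\cE^{w_k}(\alpha)\le\cE^w(\alpha)$. So $u_k$ is bounded in $W^{m,2}$ by \eqref{eq:garding}, and $E^w(u_k)-E^{w_k}(u_k)\to0$ by \eqref{eq:cont}. Thus $u_k$ is a concentrating minimizing sequence for $E^w$, and $w\notin\cU_\alpha$.

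\medskip
\noindent\textbf{Step Two}: $w\in\cU_\alpha$ if $w$ has a trap or $\alpha$ is rigid. Suppose that $w\notin\cU_\alpha$, and apply Lemma \ref{lem:decomp} with $l\ge1$. By Lemma \ref{lem:subadd},
\begin{align*}
\cE^w(\alpha)&\le\cE^w(\alpha_{l-1})+\sum_{i<l}\cF([\omega_i])\le\cE^w([u])+\sum_{i\le l}\cF([\omega_i])\\
&\le E^w(u)+\sum_{i\le l}F(\omega_i)\le\cE^w(\alpha).
\end{align*}
Equality holds throughout. Hence $u$ is a minimizer, $\omega_l$ is minimizing, and $\cE^w(\alpha_{l-1})=E^w(u)+F(\omega_l)$. If $w$ has a trap, this contradicts Lemma \ref{lem:strict}. If $\alpha$ is rigid, then $\alpha=\alpha_1=\dots=\alpha_l$, and the same equality gives $F(\omega_l)=0$, again a contradiction.

\medskip
\noindent\textbf{Step Three}: small traps. Take
\[
f(t)=t^{-\frac14}\sin\sqrt t,\qquad t_j=(2\pi j)^2,\qquad\kappa_j=\tfrac12t_j^{-\frac34}.
\]
We have $f'(t)=\frac12t^{-3/4}\cos\sqrt t+O(t^{-5/4})$, and $f^{(i)}(t)=O(t^{-5/4})$ for $i\ge2$. So the three conditions of Definition \ref{def:trap} hold.

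Let $\varphi=f(\log(1/d))$ and $\chi_\rho=\chi(d/\rho)$, where $\chi$ is smooth, equal to $1$ on $[0,\frac12]$ and equal to $0$ on $[1,\infty)$. For $1\le i\le m$ we have $|\nabla^i\varphi|\le Cd^{-i}|\log d|^{-3/4}$. Since $\int_\tau^\infty t^{-3/2}dt=2\tau^{-1/2}$, it follows that for small $\rho$ the function $\chi_\rho\varphi$ is continuous, lies in $W^{m,2}(M)$, and satisfies
\[
\|\chi_\rho\varphi\|_{C^0}+\|\chi_\rho\varphi\|_{W^{m,2}}\le C|\log\rho|^{-\frac14}.
\]
For every smooth $\bar w$, the function $\bar w+\chi_\rho\varphi$ has a trap, and so it lies in $\cU_\alpha$. Letting $\rho\to0$ shows that $\cU_\alpha$ is dense. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:universal}, fix a small $\rho$ and put $w_\infty=\chi_\rho\varphi$ and $w_i=(\chi_\rho-\chi_{\rho/i})\varphi$. These functions do not depend on $N$ or $\alpha$. The $w_i$ are smooth and converge to $w_\infty$ in both norms, and $w_\infty$ lies in the open set $\cU_\alpha$.
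\end{proof}

\section{Neck analysis and non-existence of minimizers}\label{sec:neck}
On Euclidean domains, sequences of polyharmonic maps with bounded energy form no necks. This was proved by Liu--Yin \cite{LY} for $m=2$ and by Ai--Yin \cite{AY} in general, by means of a three circle lemma and a Pohozaev identity. For minimizers, Lemma \ref{lem:neck} gives a bound on the length of necks that needs only \eqref{eq:log}.

\begin{lemma}\label{lem:length}
Let $N$ be arbitrary, and let $w$ satisfy \eqref{eq:log} for all $r\le\frac12$. If $u$ is a minimizer with $E^w(u)\le\Lambda$, then
\[
\sup_{x\in M}\int_M\frac{|\nabla u(y)|}{\dist(x,y)^{n-1}}\,dM_g(y)\le C(\Gamma,\Lambda).
\]
\end{lemma}
\begin{proof}
Here constants may depend on $\Gamma$ and $\Lambda$. We can choose $r_w$ in terms of $\Gamma$, so $\|u\|_{W^{m,2}}\le C$ by \eqref{eq:garding}. Fix $x$ and use the notation \eqref{eq:hl}. Then $\sum h_l\le C$ and $\varpi(r_j)\le C/j$. The integral over $M\setminus B_{r_w}$ is bounded, and the integral over $A(r_l)$ is at most $Ch_l^{1/2}$. So it suffices to bound $\sum h_l^{1/2}$.

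The number of indices with $h_l>\epsilon_0/2$ is bounded. We therefore need only a uniform bound for $\sum_{l=a}^bh_l^{1/2}$ when $1\le a\le b<\infty$ and $h_l\le\epsilon_0/2$ for $a\le l\le b$. Put $S_s=\sum_{l=a+s}^{b-s}h_l$, with empty sums equal to zero. If $a+s<b-s$, then $b-s\ge b/2$, and Lemma \ref{lem:neck} gives $S_{s+1}\le C(S_s-S_{s+1})+C/b$. Thus $S_{s+1}\le\vartheta S_s+C/b$ with a fixed $\vartheta\in(0,1)$, and
\[
S_s\le C\vartheta^s+\frac Cb\qquad\text{for all }s\ge0.
\]
Let $s_0\geq0$ be the least integer with $\vartheta^{s_0}\le1/b$. Then $S_s\le C\vartheta^s$ for $s<s_0$, and $S_{s_0}\le C/b$. By the Cauchy--Schwarz inequality,
\[
\sum_{l=a}^bh_l^{\frac12}\le2\sum_{s<s_0}S_s^{\frac12}+(bS_{s_0})^{\frac12}\le C.\qedhere
\]
\end{proof}

We apply this to infinitely many classes of bounded energy, produced by the action of $\pi_1(N)$ on $\pi_n(N)$. Families of this kind appear in \cite[Section 2]{VS}.

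\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) In the first summand of $N$, away from the connecting ball, take a circle $c=\Sp^1\times\{pt\}$ and a sphere $\Sigma=\{pt\}\times\Sp^n$. They meet transversally in one point. Let $\widehat N\to N$ be the infinite cyclic cover that unwraps the circle of the second summand. Thus $\widehat N$ is $\R\times\Sp^n$ with a copy of the first summand attached at each integer $i$. The $i$-th copy contains lifts $c_i$ and $\Sigma_i$ of $c$ and $\Sigma$. Choose a smooth function $\Theta:\widehat N\to\R$ that increases by $1$ under the generating deck transformation. Then $d\Theta$ is bounded, and $|\Theta-i|\le C$ on $c_i$.

For $j\ge1$, let $\widehat u_j:M\to\widehat N$ be obtained from a constant map by gluing in degree one maps onto $\Sigma_0$ and $\Sigma_j$, along any paths. Let $\alpha_j\in[M,N]$ be the class of its projection. Two applications of Lemma \ref{lem:subadd} give
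\[
\cE^w(\alpha_j)\le2\cF([\Sigma])=:\Lambda\qquad\text{for all }j\text{ and all }w.
\]
The map $\widehat u_j$ represents $[\Sigma_0]+[\Sigma_j]$ in $H_n(\widehat N;\mathbb Z_2)$, so it has intersection number $1$ modulo $2$ with both $c_0$ and $c_j$. Any continuous $u\in\alpha_j$ has a lift $\widehat u$ homotopic to $\widehat u_j$, and this lift must meet both circles. Hence
\begin{equation}\label{eq:long}
\max_M\Theta\circ\widehat u-\min_M\Theta\circ\widehat u\ge j-C.
\end{equation}
The left side does not depend on the lift. So a given map lies in only finitely many $\alpha_j$, and infinitely many of these classes are distinct.

Suppose that $u\in\alpha_j$ minimizes $E^w$ for some $w$ satisfying \eqref{eq:log}. By Lemma \ref{lem:regularity} it is continuous. The function $\phi=\Theta\circ\widehat u$ satisfies $|\nabla\phi|\le C|\nabla u|$, so the usual potential estimate and Lemma \ref{lem:length} give
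\[
|\phi(x)-\phi_M|\le C\int_M\frac{|\nabla\phi(y)|}{\dist(x,y)^{n-1}}\,dM_g(y)\le C(\Gamma,\Lambda)\qquad\text{for all }x\in M.
\]
By \eqref{eq:long}, $j$ is bounded in terms of $\Gamma$ and $\Lambda$. This proves (1).

\medskip
(2) Choose $t_1\ge4$ and $t_{j+1}\ge8t_j$ growing so fast that $\Gamma(e^{-t})\ge j^3$ whenever $j\geq2$ and $t\ge t_{j-1}$. Take $\eta\in C_0^\infty(-1,1)$ with $\eta(s)=s$ near $0$, and put
\[
\kappa_j=\frac j{t_j},\qquad f(t)=\sum_{j\ge1}j\kappa_j\,\eta\Big(\frac{t-t_j}j\Big),\qquad w=f(\log(1/d)).
\]
We take $t_1$ so large that $w$ is supported in $B_{r_0}(p)$. The $j$-th term of $f$ is supported in $[\frac34t_j,\frac54t_j]$, and $\kappa_j$ decreases to zero. So the three conditions of Definition \ref{def:trap} hold. By Lemma \ref{lem:linear}(2), the $j$-th term contributes at most $C\kappa_j\sqrt j\le Cj^2/t_j$ to $\Phi(w;M)$. Hence $w\in W^{m,2}(M)$ has a trap, and it lies in every $\cU_\alpha$.

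Let $r=e^{-t}$ be small, and choose $j$ with $4t_{j-1}<t\le4t_j$. The terms with index at least $j$ contribute at most $Cj^2/t_j\le Cj^2/t$ to $\Phi(w;B_r(x))$. The sum of the other terms is supported in $\{d\ge\sqrt r\}$. Its derivatives of order $i$ are therefore at most $Cr^{-i/2}$, and it contributes at most $C\sqrt r$. For small $r$ we conclude that
\[
\sup_{x\in M}\Phi(w;B_r(x))\le\frac{Cj^2}t+C\sqrt r\le\frac{j^3}t\le\frac{\Gamma(r)}{|\log r|}.\qedhere
\]
\end{proof}

\end{document}
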